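# The quotient $G^{00}/G^{000}$ for Lie groups and o-minimal groups in arbitrary theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversano and Pillay proved that, for a group $G$ definable in an o-minimal expansion of a real closed field, $G^{00}/G^{000}$ is a torus modulo a dense finitely generated subgroup. We compute this quotient with no hypothesis on the ambient theory. It suffices that the pure group be elementarily equivalent to a connected Lie group, or to a definably connected group in some o-minimal structure. The quotient is then a compact abelian group modulo a dense finitely generated subgroup, and an explicit invariant of the abstract group determines its largest possible value. We deduce the Conversano–Pillay theorem for all o-minimal structures, with a sharp dimension bound. In contrast, for a free group with all subsets named, $G^{00}/G^{000}$ maps onto every compact metrizable group.

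## 1. Introduction

Let $G$ be a group definable in a structure $M$, identified with its points in a monster model. Write $G^{00}$ for its smallest $M$-type-definable subgroup of bounded index, and $G^{000}$ for its smallest $M$-invariant subgroup of bounded index. In o-minimal theories these do not depend on $M$. Put
$$\Delta(G)=G^{00}/G^{000}.$$

### Previous results

Conversano and Pillay found the first groups with $\Delta(G)\neq1$ [CP1]. They proved that, in an o-minimal expansion of a real closed field, $\Delta(G)$ is a torus modulo a dense finitely generated subgroup, and they related that subgroup to the fundamental group of the semisimple part [CP2]. Yao and Zhang [YZ] recently computed the related Ellis group for groups defined over o-minimal expansions of $\mathbb R$.

In arbitrary theories the following is known.

- Krupiński and Pillay showed that $\Delta(G)$ is always a compact group modulo a dense normal subgroup [KP1], and is trivial if $G$ is definably amenable [KP2].
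- Gismatullin and Krupiński [GK] analysed $\Delta(G)$ for extensions by abelian groups given by a definable cocycle with finite image. They also showed that $\Delta(G)\ne1$ for a nonabelian free group with all subsets named.
- Gismatullin [Gi2] proved that $G=G^{000}$ in every expansion of a simply connected Chevalley group over an infinite field. He also characterized the connected Lie groups with $G=G^{00}$ in every expansion.

### New results

Call a group $H$ **Lie-like** if it is a connected real Lie group, or a definably connected group definable in an o-minimal structure. Our o-minimal structures are densely ordered, but need not expand a field or a group.

A Lie-like group has a largest solvable normal subgroup $R_H$. The quotient $H/R_H$ is a product of adjoint simple Lie groups, evaluated in real closed fields. Let $h(H)$ be the number of factors of Hermitian type, that is, with infinite fundamental group. Define
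$$\operatorname{Hopf}(H)=\frac{R_H\cap[H,H]}{[H,R_H]}.$$
Let $b\mathbb Z$ denote the Bohr compactification of $\mathbb Z$.

**Theorem A.** *Let $G$ be definable in an arbitrary structure $M$, and suppose that $(G,\cdot)$ is elementarily equivalent to a Lie-like group $H$. Then $G$ has a largest solvable normal subgroup $R$, which is definable. Let $P$ be the preimage in $G$ of $(G/R)^{00}$.*

1. *The group $\operatorname{Hopf}(G)\cong\operatorname{Hopf}(H)$ is finitely generated abelian, of rank $r\le h(H)$.*
2. *The group $R_1=R^{00}[G,R]$ is type-definable, $A=R/R_1$ is compact abelian, and $G^{000}=[P,P]R_1$.*
3. *The image $\Lambda$ of $R\cap[P,P]$ in $A$ is finitely generated of rank at most $r$. The inclusion $R\to G$ induces an isomorphism*
$$\overline\Lambda/\Lambda\;\cong\;\Delta(G).$$
*In particular, $\Delta(G)$ is a quotient of $(b\mathbb Z/\mathbb Z)^r$.*
4. *If $G(M)=H$ and every subset of $H$ is definable, then $\Delta(G)\cong(b\mathbb Z/\mathbb Z)^r$. Hence $G^{00}=G^{000}$ in every expansion of $H$ if and only if $\operatorname{Hopf}(H)$ is finite.*

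The next theorem contains the main theorem of [CP2].

**Theorem B.** *Let $G$ be interpretable in any o-minimal structure, and let $R$ be the largest solvable normal subgroup of $G^0$. Then $\Delta(G)$ is naturally isomorphic to $\mathbb T^d/\Gamma$, where $\Gamma\cong\mathbb Z^s$ is dense in the torus $\mathbb T^d$, and*
$$d\le\dim R,\qquad s\le h(G^0),\qquad d+3s\le\dim G.$$
*Every such pair $(\mathbb T^d,\Gamma)$ arises from a semialgebraic group of dimension exactly $d+3s$.*

The main tool is a theorem about arbitrary definable extensions. Unlike [GK], it requires neither an abelian kernel nor a cocycle with finite image.

**Theorem C.** *In any theory, let $N\trianglelefteq G$ be $M$-definable with $\Delta(N)=1$. Let $N_1$ be the normal closure of $N^{00}$ in $G$.*

1. *The group $N_1$ is $M$-type-definable, and $N_1=N^{00}\cdot g^{-1}N^{00}g$ for some $g\in G$. Every continuous irreducible character of $N/N_1$ has a finite $G$-orbit.*
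2. *The surjection $\Delta(G)\to\Delta(G/N)$ has central kernel.*
3. *Suppose also that $\Delta(G/N)=1$. Then $E=(N\cap G^{00})/N_1$ is compact abelian, $\Lambda=(N\cap G^{000})/N_1$ is dense in $E$, and inclusion induces $E/\Lambda\cong\Delta(G)$.*

Finally, some hypothesis on the group is necessary, even for commutativity.

**Theorem D.** *Suppose $G(M)$ is free of rank two and all its subsets are definable. Then $\Delta(G)$ maps onto $\Omega/N$ for every compact metrizable group $\Omega$ and every dense normal subgroup $N$. In particular, $\Delta(G)$ maps onto every compact metrizable group.*

I know of no earlier example with $\Delta(G)$ nonabelian. Whether one exists in an NIP theory is not decided here.

## 2. Conventions and standard facts

We allow imaginary sorts. The monster $\mathfrak M$ is $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa$ is a large strong limit cardinal. "Bounded" means of size less than $\kappa$. For background on (F1) and (F2), see [Gi1].

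**(F1)** Both components are normal in $G$. They are unchanged on passing to an $M$-definable subgroup of finite index, and $\Delta(G)$ does not depend on the monster. The group $G^{000}$ is generated by the type-definable set
$$X_G=\{u^{-1}v: u,v\in G,\ u\equiv_M v\}.$$
An $M$-definable epimorphism $G\to Q$ maps $X_G$, $G^{000}$ and $G^{00}$ onto $X_Q$, $Q^{000}$ and $Q^{00}$.

**(F2)** If $B\trianglelefteq G$ is $M$-type-definable of bounded index, then $G/B$ is a compact Hausdorff group. A subset of $(G/B)^n$ is closed exactly when its preimage is type-definable. That preimage is then type-definable over $M$.

**(F3)** (Newelski [Ne].) If $G^{000}$ is type-definable, then $G^{000}=X_G^n$ for some $n$.

**(F4)** (Krupiński–Pillay [KP2].) If the definable subsets of $G(M)$ carry a left-invariant finitely additive probability measure, then $\Delta(G)=1$. This applies to all solvable groups.

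## 3. Proof of Theorem C

Without NIP, the group $N^{00}$ need not be normal in $G$. Part (1) deals with this difficulty.

**(1)** Put $B=N^{00}$. Let $\mathcal X$ be the bounded set of characters of continuous irreducible unitary representations of $N/B$, viewed as functions on $N$. Let $G$ act on functions on $N$ by $(g\chi)(x)=\chi(g^{-1}xg)$.

If $\chi\neq\psi$ are characters of finite-dimensional irreducible unitary representations of an abstract group, then $|\chi(x)-\psi(x)|\ge1$ for some $x$. Indeed, on the closure of the image of the direct sum of the two representations, Schur orthogonality gives $\int|\chi-\psi|^2=2$.

For $\chi,\psi\in\mathcal X$, put $D(\chi,\psi)=\{g\in G:g\chi=\psi\}$. This set and its complement are given respectively by
$$\forall x\in N\quad \chi(g^{-1}xg)=\psi(x),\qquad\qquad \exists x\in N\quad |\chi(g^{-1}xg)-\psi(x)|\ge1 .$$
By (F2) and saturation, both conditions are $M$-type-definable. So $D(\chi,\psi)$ is $M$-definable. It is either empty or a coset of the stabilizer $D(\chi,\chi)$.

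Let $\mathcal X_f$ consist of the $\chi\in\mathcal X$ with finite orbit. For such a $\chi$, every coset of the stabilizer meets $G(M)$. Since $G(M)$ normalizes $B$, the orbit of $\chi$ lies in $\mathcal X_f$. Therefore
$$B_f=\bigcap_{\chi\in\mathcal X_f}\ker\chi$$
is an $M$-type-definable normal subgroup of $G$ containing $B$.

By B. H. Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. By saturation there is therefore $g\in G$ lying in no $D(\chi,\psi)$ with $\chi\in\mathcal X\setminus\mathcal X_f$ and $\psi\in\mathcal X$.

The group $B'=B\cdot g^{-1}Bg$ is type-definable and normal in $N$. By the Peter–Weyl theorem, it is the intersection of the kernels of those $\chi\in\mathcal X$ with $B'\le\ker\chi$. For such a $\chi$, the representation with character $g\chi$ is trivial on $B$. It is continuous on $N/B$ by (F2). Thus $g\chi\in\mathcal X$, and the choice of $g$ forces $\chi\in\mathcal X_f$. Consequently
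$$B_f\le B'\le N_1\le B_f,$$
which proves all assertions in (1).

**(2)** We have $N^{00}=N^{000}\le G^{000}$, so $N_1\le G^{000}$. The kernel of the action of $G$ on $N/N_1$ is
$$\{g:\forall x\in N\ \ [g,x]\in N_1\}.$$
It is $M$-type-definable and has bounded index, so it contains $G^{00}$. (For abelian $N$ this observation appears in [GK, §2].) Hence $[G^{00},N]\le N_1$. By (F1), the kernel of $\Delta(G)\to\Delta(G/N)$ is the image of $N\cap G^{00}$, so it is central.

**(3)** The proof of (2) shows that $E$ is abelian and that $E/\Lambda\cong\Delta(G)$. By (F2), $E$ is compact.

Let $W\le N\cap G^{00}$ be the preimage of $\overline\Lambda$. By (F3), $(G/N)^{000}=X_{G/N}^n$ for some $n$. Then (F1) gives $G^{000}=X_G^n(N\cap G^{000})$. So the subgroup $G^{000}W=X_G^nW$ is $M$-type-definable, and must equal $G^{00}$. Intersecting with $N$ gives $N\cap G^{00}=W$. ∎

## 4. The semisimple quotient

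Let $\mathbf S$ be a connected centreless Lie group with simple Lie algebra $\mathfrak s$. We view it as the matrix group $\operatorname{Aut}(\mathfrak s)^0$, defined without parameters in the real field. If it is compact, we take it to consist of orthogonal matrices, so that the Euclidean distance is bi-invariant.

Let $K$ be a $\kappa$-saturated real closed field. If $\mathbf S$ is noncompact, put $\mathbf S(K)^\flat=\mathbf S(K)$. If $\mathbf S$ is compact, let $\mathbf S(K)^\flat$ be the group of elements infinitesimally close to $1$. For a product
$$S=S_1\times\dots\times S_k,\qquad S_i=\mathbf S_i(K_i),\tag{$*$}$$
put $S^\flat=\prod S_i^\flat$.

**Lemma 1.** *The group $S^\flat$ is the smallest normal subgroup of bounded index in $S$. It is type-definable with parameters in $(S,\cdot)$. Both $S$ and $S^\flat$ are perfect, and $S$ has no proper subgroup of finite index.*

*Proof.* Let $C_g$ consist of $1$ and the conjugates of $g^{\pm1}$. First suppose $k=1$.

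If $\mathbf S$ is noncompact, then $S$ is abstractly simple [PPS2, Corollary 6.3], and everything follows. By saturation, $S=C_g^m$ for some $g$ and $m$.

Suppose $\mathbf S$ is compact. Put $\mu=S^\flat$, $e=\dim\mathbf S$ and $n=2e$. Van der Waerden's classical argument gives the following statement in $\mathbf S$.

> For every rational $\varepsilon>0$ there is a rational $\delta>0$ such that, whenever $\|g-1\|\ge\varepsilon$, the set $C_g^n$ contains the $\delta$-ball about $1$.

Indeed, for $g\ne1$ the spaces $(1-\operatorname{Ad}(ygy^{-1}))\mathfrak s$, for $y\in\mathbf S$, span a nonzero ideal. So $e$ of them, given by $y_1,\dots,y_e$, span $\mathfrak s$. The map
$$(x_1,\dots,x_e)\mapsto\prod_j[x_j,\,y_jgy_j^{-1}]$$
is then a submersion at the identity. Its image contains a fixed ball about $1$ as $g$ varies in a small neighbourhood. Compactness gives the statement, which transfers to $K$.

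It follows that $C_g^m=S$ for some $m$ exactly when $g\notin\mu$. So $\mu$ is type-definable in the pure group and contains every proper normal subgroup. Since $S/\mu\cong\mathbf S$, the group $\mu$ has bounded index, $S$ is perfect, and $S$ has no proper subgroup of finite index.

Fix $u\in\mu$. Consider the definable set of those $\varepsilon\in K$ such that $u\in C_g^n$ whenever $\|g-1\|\ge\varepsilon$. It contains all positive rationals, so it contains a positive infinitesimal $\varepsilon_0$. Thus a normal subgroup contains $u$ as soon as it contains some $g$ with $\|g-1\|\ge\varepsilon_0$. We apply this twice.

- By saturation, $S$ contains $\kappa$ points at pairwise distance at least $\varepsilon_0$. So every normal subgroup of bounded index contains such a $g$.
- Every ball of positive rational radius about $1$ contains noncommuting real algebraic points. By saturation, $[\mu,\mu]$ contains such a $g$.

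As $u$ was arbitrary, $\mu$ lies in every normal subgroup of bounded index and is perfect.

For general $k$, each factor has the form $C_g^m$ and so is definable in $(S,\cdot)$. The assertions follow factor by factor. ∎

**Corollary 2.** *If an $M$-definable group $S$ has the form $(*)$ as an abstract group, then $S^{000}=S^{00}=S^\flat$.*

*Proof.* The group $S^\flat$ is type-definable, characteristic and of bounded index. So it is $M$-type-definable and contains $S^{00}$. By minimality it is contained in $S^{000}$. ∎

## 5. Levi subgroups in saturated extensions

**Proposition 3.** *Every Lie-like group $H$ is definable in a structure $H^+$ with the following property. If $G$ is the interpretation of $H$ in a $\kappa$-saturated elementary extension of $H^+$, then:*

- **(L1)** *$G$ has a largest solvable normal subgroup $R$. A parameter-free formula of the group language defines both $R$ in $G$ and $R_H$ in $H$. The quotient $\pi:G\to S=G/R$ has the form $(*)$.*
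- **(L2)** *There are pairwise commuting perfect subgroups $L_i\le G$ with $\pi(L_i)=S_i$. Each $Z_i=L_i\cap R$ is central in $L_i$, is contained in $[H,H]$, and is a quotient of $\pi_1(\mathbf S_i)$.*
- **(L3)** *There is $R^\circ\trianglelefteq G$ with $R^\circ\le R$ and $[G,R]=[G,R^\circ]$, such that neither $G$ nor $R^\circ$ has a proper subgroup of finite index.*

We write $L=L_1\cdots L_k$ and $Z=Z_1\cdots Z_k=L\cap R$.

*Proof.* Once $R$ exists, its definability is formal. For conjugation-invariant sets $X$ and $Y$, the group $[\langle X\rangle,\langle Y\rangle]$ is generated by the commutators $[x,y]$ with $x\in X$, $y\in Y$. So if $R$ has derived length $m$, then $g\in R$ exactly when the $m$-th derived word vanishes on all tuples of conjugates of $g$.

### Case 1: $H$ is a connected Lie group

Let $R_H^\circ$ be the connected solvable radical. Let $\Sigma=\Sigma_1\cdots\Sigma_k$ be a Levi subgroup, written as a product of commuting analytic subgroups with simple Lie algebras. Then $H=R_H^\circ\Sigma$, and $R_H$ is the preimage of the centre of $H/R_H^\circ$. Each $\Sigma_i$ is perfect, and $\Sigma_i\to\mathbf S_i$ is a covering. Call its kernel $Z_i$.

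Partition $\mathbf S_i$ into finitely many semialgebraic cells. Choose a section $\sigma_i:\mathbf S_i\to\Sigma_i$ that is continuous on each cell. The cocycle
$$\sigma_i(x)\sigma_i(y)\sigma_i(xy)^{-1}\in Z_i$$
is locally constant on each semialgebraic set obtained by prescribing the cells of $x$, $y$ and $xy$. So it has finite image and semialgebraic fibres.

Let $H^+$ consist of $H$, the real field, $\pi$, the $\Sigma_i$, the $\sigma_i$, and the terms of the derived series of $R_H^\circ$. Having no nontrivial abelian normal subgroup is a first-order property, so (L1) holds.

In $G$, put $L_i=Z_i\,\sigma_i(S_i)$, where $Z_i$ is the original countable group. This is a subgroup, because the cocycle takes no new values. Its derived subgroup maps onto $S_i$ and contains $\Sigma_i\supseteq Z_i$. So $L_i$ is perfect, and (L2) follows.

Let $R^\circ$, $\Sigma^*$ and $Z^*$ be the interpretations in $G$ of $R_H^\circ$, $\Sigma$ and $Z$. Then
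$$G=R^\circ\Sigma^*,\qquad R=R^\circ Z^*,\qquad \Sigma^*=LZ^*,$$
and $Z^*$ is central in $\Sigma^*$. So $R$ is central modulo $[G,R^\circ]$, that is, $[G,R]=[G,R^\circ]$.

The group $R^\circ$ has a finite series with divisible abelian factors, so it has no proper subgroup of finite index. Neither does $L_i$, since a subgroup of finite index maps onto $S_i$ and hence contains $[L_i,L_i]=L_i$. So every finite quotient of $G$ is a quotient of $Z^*/Z$. This group is divisible, because $Z/nZ$ is finite for all $n\ge1$. This proves (L3).

### Case 2: $H$ is definably connected in an o-minimal structure

Let $H^+$ be that structure, and choose all definable objects below over $H^+$. Property (L1) is the structure theory of [PPS1, PPS2]; quotients are definable by [EPR].

Frécon [Fr] proved that $G/Z(G)$ is definably a direct product of definable linear groups over definable real closed fields. Such linear groups have definable Levi subgroups ([PPS2]; see also [CP3, §4]). So $G/Z(G)$ has a definable, definably connected semisimple subgroup $\Sigma$ mapping onto $S$. Let $D$ be its preimage in $G$.

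For $x\in D\cap R$, the image of $x$ is central in $\Sigma$. So $y\mapsto[x,y]$ is a homomorphism $D\to Z(G)$. It factors through the perfect group $\Sigma$ and is therefore trivial. Thus $D\cap R$ is central in $D$.

Put $D_i=D\cap\pi^{-1}(S_i)$ and $L_i=[D_i,D_i]$. As $D_i$ is a central extension of a perfect group, $L_i$ is perfect and maps onto $S_i$. For $x\in D_j$ with $j\ne i$, the map $y\mapsto[x,y]$ is a homomorphism from $D_i$ to the abelian group $D\cap R$. It kills $L_i$, so the $L_i$ commute pairwise.

Fix $i$, and let $Y_n$ be the set of products of $n$ commutators in $D_i$. By saturation, some $Y_w$ maps onto $S_i$. A commutator depends only on the images of its entries in $S_i$, so $Y_n$ is a definable quotient of $S_i^{2n}$.

The field $K_i$ is stably embedded. Its induced structure is an o-minimal expansion of a real closed field, so it eliminates imaginaries and has definable choice. Hence $L_i=\bigcup_nY_n$ can be regarded as an ind-definable group in $K_i$, of dimension at most $\dim G$. It therefore has a $C^p$ group-manifold structure for each $p$, and a Lie algebra $\mathfrak l$ over $K_i$ (see [CP3, §2]).

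*Claim: each $Y_n\cap Z_i$ is finite.* In expansions of fields this is [HPP, Corollary 5.3]. We give a proof because $D_i$ itself need not be definable in $K_i$.

The kernel $\mathfrak z$ of the surjection $d\pi:\mathfrak l\to\operatorname{Lie}(S_i)$ is the tangent space of the central subgroup $Z_i$. So it is central and is fixed pointwise by $\operatorname{Ad}(L_i)$. Levi's theorem gives $\mathfrak l=\mathfrak z\oplus[\mathfrak l,\mathfrak l]$, and the projection $\omega:\mathfrak l\to\mathfrak z$ is $\operatorname{Ad}$-invariant.

For a definable $C^1$ curve $x(t)$ in $L_i$, put $\partial x=\omega(x^{-1}x')$. Invariance of $\omega$ gives $\partial(xy)=\partial x+\partial y$. So $\partial$ vanishes on products of commutators of curves.

If $Y_n\cap Z_i$ were infinite, it would contain an injective definable curve $z(t)$. By definable choice, after shrinking the interval, $z$ is a product of $n$ commutators of $C^1$ curves in $Y_w$. Since $z^{-1}z'\in\mathfrak z$, we get $z^{-1}z'=\partial z=0$. This contradicts injectivity and proves the claim.

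Thus $Z_i$ is a union of finite sets definable over $H^+$. By elementarity, $Z_i\subseteq[H,H]$.

The ind-definable group $L_i$ is also definably connected. Indeed, if $Y_w$ meets only finitely many cosets of a subgroup, then that subgroup maps onto $S_i$ by Lemma 1, and so contains $[L_i,L_i]=L_i$.

So $L_i\to S_i$ is a connected ind-definable covering with discrete kernel. Every such covering is a quotient of the o-minimal universal cover [EE], whose kernel is $\pi_1(\mathbf S_i)$ (see [CP3, Fact 2.9 and the discussion following it]). This proves (L2).

Finally, let $R^\circ$ be the definably connected component of $R$. It has a finite series with divisible abelian factors [Ed]. The subgroup $R^\circ L$ is ind-definable and has finite index in $G=RL$. By saturation it is definable, so it equals $G$. The proof of (L3) in Case 1 now applies with $\Sigma^*=L$ and $Z^*=Z$. ∎

## 6. Proof of Theorem A

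Take special elementary extensions of $M$ and $H^+$ of the same cardinality, of cofinality at least $\kappa$, and use the first as the monster. Elementarily equivalent special structures of the same cardinality are isomorphic. So we may identify the abstract group $G$ with the group in Proposition 3. For part (4), take instead a special extension of the common expansion of $M$ and $H^+$, so that $H$ is identified with $G(M)$.

The subgroups $L_i$ and $R^\circ$ need not be definable or invariant in $\mathfrak M$, and we use them only as abstract groups. By (L1), $R$ and $S$ are $M$-definable. We have $\Delta(R)=1$ by (F4) and $\Delta(S)=1$ by Corollary 2. So all of Theorem C applies with $N=R$.

**(1)** Since $G=LR$ and $L$ is perfect, $[G,G]=L[G,R]$. Hence
$$R\cap[G,G]=Z\,[G,R],$$
and $\operatorname{Hopf}(G)$ is a quotient of $Z$. The natural map $\operatorname{Hopf}(H)\to\operatorname{Hopf}(G)$ is injective by elementarity. It is surjective because $Z\subseteq R_H\cap[H,H]$.

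Each $\pi_1(\mathbf S_i)$ is a finitely generated abelian group. It has rank one in the Hermitian case and is finite otherwise, in particular when $\mathbf S_i$ is compact. This proves (1).

**(2)** Let $N_1$ be the normal closure of $R^{00}$ in $G$. Let $\Omega$ be the closure of the image of $R^\circ$ in the compact group $R/N_1$. By (L3), $\Omega$ has no proper open subgroup, so it is connected. It is also solvable, hence abelian. The conjugation action of $G$ preserves $\Omega$.

Each continuous character of $\Omega$ occurs in the restriction of an irreducible representation of $R/N_1$. So it has finite $G$-orbit by Theorem C(1). By (L3), it is fixed by $G$. Thus $G$ acts trivially on $\Omega$, and
$$[G,R]=[G,R^\circ]\le N_1.$$
Conversely, $R^{00}[G,R]$ is normal in $G$. Therefore $N_1=R_1$. So $R_1$ is $M$-type-definable, $R_1\le G^{000}$, and $A=R/R_1$ is compact abelian.

Since $\pi(G^{000})=S^\flat=\pi(P)$, we have $P=G^{000}R$. As $R$ is central modulo $G^{000}$, it follows that $[P,P]R_1\le G^{000}$.

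On the other hand, $[P,P]R_1$ is $M$-invariant. It contains $R_1$, and it maps onto $S^\flat$ because $S^\flat$ is perfect. So it has bounded index, and equals $G^{000}$.

**(3)** By (2), $(R\cap G^{000})/R_1=\Lambda$. Theorem C(3) now gives $\overline\Lambda/\Lambda\cong\Delta(G)$.

Let $\Pi$ be the image of $R\cap[P,P]$ in $\operatorname{Hopf}(G)$. If $\mathbf S_i$ is noncompact, then $L_i\le P$, so $Z_i\le[P,P]$. The remaining $Z_i$ are finite. Hence $\Pi$ has finite index in $\operatorname{Hopf}(G)$, and is finitely generated of rank $r$. The group $\Lambda$ is a quotient of $\Pi$.

Choose a homomorphism $\mathbb Z^r\to\Lambda$ with finite cokernel, and extend it continuously to $\theta:(b\mathbb Z)^r\to\overline\Lambda$. The group $\operatorname{im}(\theta)\Lambda$ is dense, and it is a finite union of compact cosets. So it equals $\overline\Lambda$, and $\theta$ induces a surjection $(b\mathbb Z/\mathbb Z)^r\to\overline\Lambda/\Lambda$.

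**(4)** By (1), regard $\Pi$ as a subgroup of $R_H/[H,R_H]$. Since $\mathbb T$ is divisible, any character of $\Pi$ extends to a conjugation-invariant homomorphism $\chi:R_H\to\mathbb T$.

All subsets of $R_H$ are definable, so the type over $M$ of any $x\in R$ is an ultrafilter on $R_H$. Define $\chi(x)$ as the limit along this ultrafilter. Types over $M$ are finitely satisfiable in $M$, so the extension is a $G$-invariant homomorphism $R\to\mathbb T$. Preimages of closed sets are $M$-type-definable. So it factors through a continuous character of $A$.

Thus every character of $\Pi$ factors continuously through $\overline\Lambda$. This says that $\Pi\to\overline\Lambda$ is the Bohr compactification. Since $\Pi$ is the product of $\mathbb Z^r$ and a finite group,
$$\Delta(G)\cong b\Pi/\Pi\cong(b\mathbb Z/\mathbb Z)^r .$$
This group is nontrivial exactly when $r>0$. Together with (3), this gives the last assertion. ∎

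## 7. Proof of Theorem B

By [EPR] and (F1), we may assume that $G$ is definable and definably connected. Apply Theorem A with $H=G(M)$. By [BOPP], $V/V^{00}$ is a compact Lie group for every group $V$ definable in an o-minimal structure. So $A$ is a compact abelian Lie group.

We check that $\dim(V/V^{00})\le\dim V$ for solvable $V$. The left side is subadditive in definable extensions. So we may assume that $V$ is definably connected and abelian, with no infinite proper definable subgroup.

- If $V$ is definably compact, equality holds by Pillay's conjecture, proved for arbitrary o-minimal structures in [EMPRT].
- Otherwise $V$ is one-dimensional and torsion-free [PS]. Its type at $+\infty$ is then translation-invariant, so $V=V^{00}$, as in [CP2, Lemma 2.4].

Hence $\dim A\le\dim R$.

Let $U$ be the identity component of $\overline\Lambda$. It is open in $\overline\Lambda$, so $\overline\Lambda=U\Lambda$ and $U\cap\Lambda$ is dense in $U$. Let $F$ be the torsion subgroup of $U\cap\Lambda$, which is finite. Put $\mathbb T^d=U/F$ and $\Gamma=(U\cap\Lambda)/F\cong\mathbb Z^s$. Then
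$$\Delta(G)\cong\mathbb T^d/\Gamma,\qquad d\le\dim R,\qquad s\le r\le h(G).$$
Each simple factor has dimension at least three, so $d+3s\le\dim G$.

For sharpness we use the construction of [CP1] and [CP2, §5]. Let $c$ be a semialgebraic $\mathbb Z$-valued cocycle with finite image defining the universal cover of $\mathrm{PSL}_2(\mathbb R)$, as in Section 5. Given a dense $\Gamma\le\mathbb T^d$ with basis $\gamma_1,\dots,\gamma_s$, let $H$ be the central extension of $\mathrm{PSL}_2(\mathbb R)^s$ by $\mathbb T^d$ with cocycle
$$(x,y)\mapsto\sum_j c(x_j,y_j)\gamma_j .$$
This group is semialgebraic of dimension $d+3s$. It has $R_H=\mathbb T^d$ and $R_H\cap[H,H]=\Gamma$. In Theorem A we get $P=G$, $A=\mathbb T^d$ and $\Lambda=\Gamma$. ∎

## 8. Proof of Theorem D

We adapt Rolli's construction of quasimorphisms [Ro]. The result is a quasi-homomorphism with compact normal error set, of the kind studied by Hrushovski [Hr]. Let $F=G(M)$ be free on $a,b$.

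**A compact set generating a dense subgroup.** Give $\Omega$ a bi-invariant metric of diameter less than $1$. Let $B_n$ be the open ball of radius $2^{-n}$ about $1$. Since $N$ is dense, there are finite sets $E_n\subseteq N\cap B_n$ with $B_n\subseteq E_nB_{n+1}$. Put
$$E=\{1\}\cup\bigcup_{n\ge0}(E_n\cup E_n^{-1}).$$
This is a countable compact subset of $N$. Products of elements of $E$ are dense, since $\Omega=E_0\cdots E_nB_{n+1}$ for all $n$. The set $C$ of $\Omega$-conjugates of elements of $E^3$ is also a compact subset of $N$.

**The quasi-homomorphism.** Choose $\alpha:\mathbb Z\to E$ with $\alpha(0)=1$ and $\alpha(-n)=\alpha(n)^{-1}$. Arrange that each $e\in E$ is the constant value of $\alpha$ on arbitrarily long intervals of positive integers. Define $f:F\to\Omega$ by
$$f(x_1^{n_1}\cdots x_k^{n_k})=\alpha(n_1)\cdots\alpha(n_k),$$
where the $n_j$ are nonzero and the $x_j$ alternate between $a$ and $b$. We claim that
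$$f(uv)^{-1}f(u)f(v)\in C\qquad(u,v\in F).\tag{$\dagger$}$$

To see this, cancel as many whole syllables as possible between $u$ and $v$. Their values also cancel in $f(u)f(v)$. If no syllables then merge, the left side of $(\dagger)$ is $1$. Otherwise exactly two syllables $x^m$ and $x^n$ merge, with $m+n\ne0$. The left side is then a conjugate of $\alpha(m+n)^{-1}\alpha(m)\alpha(n)$, which proves the claim.

Extend $f$ to $G$ by taking limits along types over $M$. The extension factors through a continuous map on the type space. By finite satisfiability and compactness of $C$, it satisfies $(\dagger)$ for all $u,v\in G$. So it induces a homomorphism
$$\varphi:G\to\Omega/N.$$
This homomorphism is constant on types over $M$. It therefore kills $X_G$, and hence $G^{000}$. It remains to prove that $f(G^{00})=\Omega$.

**Surjectivity.** For $x\in\{a,b\}$ and $e\in E$, put
$$U_{x,e}=\{x^n:n>0,\ \alpha(n)=e\}.$$
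Using the long intervals, choose inductively $n_1<n_2<\cdots$ with $\alpha(n_j-n_i)=e$ for all $i<j$. In any finite partition of $F$, two of the elements $x^{n_i}$ lie in the same part. By compactness there are $u\equiv_Mv$ with $u^{-1}v\in U_{x,e}(\mathfrak M)$. So $U_{x,e}(\mathfrak M)$ meets $G^{000}$.

On an alternating product $U_{a,e_1}U_{b,e_2}U_{a,e_3}\cdots$ of $m$ such sets, $f$ has the constant value $e_1\cdots e_m$. This holds in $F$, and hence in $\mathfrak M$. So $f(G^{000})$ is dense in $\Omega$.

The set $f(G^{00})$ is compact, being the continuous image of a closed set of types. It contains $f(G^{000})$, so it equals $\Omega$. Thus $\varphi$ induces a surjection $\Delta(G)\to\Omega/N$.

Finally, let $\Phi$ be any compact metrizable group. Take $\Omega=\Phi^{\mathbb N}$, and let $N$ be the kernel of the limit map along a nonprincipal ultrafilter. Then $N$ is dense and normal, and $\Omega/N\cong\Phi$. ∎

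By (F1), Theorem D also holds for any group with a finite-index subgroup mapping onto $F$, such as $\mathrm{SL}_2(\mathbb Z)$, when all its subsets are named. So Theorem A does not extend to arbitrary closed subgroups of connected Lie groups.
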